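# Counting the eigenvalues of discrete prolate spheroidal sequences and prolate spheroidal wave functions to within one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues associated with the discrete prolate spheroidal sequences (DPSSs) measure how well a signal of length $N$ can be concentrated in a frequency band $[-W,W]$. Karnik, Romberg, and Davenport proved an explicit upper bound of order $\log(NW)\log\frac1\epsilon$ on the number of these eigenvalues between $\epsilon$ and $1-\epsilon$. Later work on the prolate spheroidal wave functions (PSWFs) gave two-sided estimates, but with unspecified constants, restricted thresholds, or errors that grow with the time-bandwidth product. We prove that for every $N$, $W$, and $\epsilon$, the number of DPSS eigenvalues above $\epsilon$ is the floor or the ceiling of an explicit quantity defined by two elliptic integrals. This determines the number of eigenvalues between $\epsilon$ and $1-\epsilon$ with an error smaller than $2$. We deduce closed-form upper and lower bounds on this number, as well as two-sided bounds on each eigenvalue. We then carry these results over to the PSWFs and evaluate the bounds in several examples.

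## 1 Introduction

A non-zero signal of finite duration always has some energy outside any proper frequency band. The work of Landau, Pollak, and Slepian (see [1, 2]) measures this leakage through the eigenvalues of an operator that limits a signal in time and in frequency. Its eigenvectors are the discrete prolate spheroidal sequences (DPSSs) in discrete time and the prolate spheroidal wave functions (PSWFs) in continuous time.

The eigenvalues stay near $1$ until the index approaches the time-bandwidth product, and then they fall quickly towards $0$. The number of eigenvalues above a tolerance $\epsilon$ is the effective dimension of a window of bandlimited samples. The number in the transition region $(\epsilon,1-\epsilon)$ governs the cost of fast algorithms for the Slepian basis and the choice of tapers in spectral estimation. These applications are surveyed by Karnik, Romberg, and Davenport [3], who proved explicit upper bounds on the width of the transition region. Their bounds have the correct leading constant, but they exceed the true width by an unbounded amount.

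The main contribution of this paper is a formula for the number of DPSS eigenvalues above $\epsilon$ whose error is less than $1$, with no restriction on $N$, $W$, or $\epsilon$. The count is a step function of $\epsilon$, so no continuous formula can have a worst-case error below $\frac12$. The same formula, in the limit, counts the PSWF eigenvalues with error at most $1$.

Section 2 fixes notation. Section 3 reviews earlier bounds and states the new ones. Section 4 proves the main theorem, Section 5 derives closed-form bounds from it, and Section 6 treats the PSWFs. Section 7 gives numerical values. Two appendices contain the facts we need about elliptic integrals and non-oscillatory differential equations.

## 2 Mathematical Preliminaries

### 2.1 Discrete prolate spheroidal sequences

Fix $N\in\mathbb N$ and $W\in(0,\frac12)$. The DPSS eigenvalues $1>\lambda_0>\dots>\lambda_{N-1}>0$ are the eigenvalues of the prolate matrix
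$$\mathbf B[m,n]=\frac{\sin[2\pi W(m-n)]}{\pi(m-n)},\qquad m,n=0,\dots,N-1,$$
whose diagonal entries are $2W$. Conjugating $\mathbf I-\mathbf B$ by $\operatorname{diag}((-1)^n)$ gives the prolate matrix with bandwidth $\frac12-W$. Hence
$$\lambda_k(N,\tfrac12-W)=1-\lambda_{N-1-k}(N,W).\tag{1}$$
Throughout, for a threshold $\epsilon\in(0,1)$, we write
$$\alpha=2\pi W,\qquad a=\cos\alpha,\qquad L=\log\frac{1-\epsilon}{\epsilon},\qquad L_k=\log\frac{1-\lambda_k}{\lambda_k}.$$
Thus $\lambda_k>\epsilon$ if and only if $L_k<L$.

### 2.2 Prolate spheroidal wave functions

For $c>0$, the PSWF eigenvalues $1>\widetilde\lambda_0>\widetilde\lambda_1>\dots>0$ are the eigenvalues of the integral operator on $L_2([-1,1])$ with kernel $\frac{\sin[c(t-t')]}{\pi(t-t')}$. The time-bandwidth product is $\frac{2c}{\pi}$. Boulsane, Bourguiba, and Karoui [4] (see also [3, Section 6]) showed that for every $c>0$ and $k\ge0$,
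$$\lim_{N\to\infty}\lambda_k\left(N,\frac{c}{\pi N}\right)=\widetilde\lambda_k(c).\tag{2}$$

### 2.3 Two elliptic integrals

For $b\in[-1,1]$, define
$$\Phi_a(b)=\frac1\pi\int_{\max\{a,b\}}^1\sqrt{\frac{x-b}{x-a}}\,\frac{dx}{\sqrt{1-x^2}},\qquad \Psi_a(b)=\int_b^a\sqrt{\frac{x-b}{a-x}}\,\frac{dx}{\sqrt{1-x^2}}.$$
The second integral is oriented, so it is negative when $b>a$. Both functions are continuous and strictly decreasing in $b$, and
$$\Phi_a(1)=0,\qquad \Phi_a(a)=2W,\qquad \Phi_a(-1)=1,\qquad \Psi_a(a)=0.$$
We can therefore define a continuous non-decreasing function $G=G_{N,W}:\mathbb R\to[0,N]$ by
$$G\big(N\Psi_a(b)\big)=N\Phi_a(b)\qquad\text{for }b\in[-1,1],$$
with $G=0$ to the left of $N\Psi_a(1)$ and $G=N$ to the right of $N\Psi_a(-1)$. Note that $G(0)=2NW$.

For $m=0,\dots,N$, let $b_m$ be the solution of $N\Phi_a(b_m)=m$, and put $\ell_m=N\Psi_a(b_m)$. Then $\ell_0<\dots<\ell_N$, the function $G$ is strictly increasing on $[\ell_0,\ell_N]$, and $G(\ell_m)=m$.

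The continuous-time versions are, for $\tau\ge0$,
$$\widetilde\Phi(\tau)=\frac2\pi\int_0^{\min\{1,\tau\}}\sqrt{\frac{\tau^2-\xi^2}{1-\xi^2}}\,d\xi,\qquad \widetilde\Psi(\tau)=2\int_1^\tau\sqrt{\frac{\tau^2-\xi^2}{\xi^2-1}}\,d\xi .$$
These are increasing bijections from $[0,\infty)$ onto $[0,\infty)$ and $[-2,\infty)$ respectively. We define $\widetilde G$ by $\widetilde G(c\widetilde\Psi(\tau))=c\widetilde\Phi(\tau)$, with $\widetilde G=0$ to the left of $-2c$. For integers $m\ge0$ we put $\widetilde\ell_m=c\widetilde\Psi(\tau_m)$, where $c\widetilde\Phi(\tau_m)=m$.

## 3 Eigenvalue Behavior

### 3.1 Prior results on DPSS eigenvalues

Slepian [2] derived large-$N$ approximations to $\lambda_k$ in several ranges of $k$ by asymptotic analysis of a differential equation. The integrals $\Phi_a$ and $\Psi_a$ already appear there, but the approximations come with no error bounds.

At the single threshold $\epsilon=\frac12$, the count is known to within one. Zhu and Wakin [5] showed that
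$$\lambda_{\lfloor2NW\rfloor-1}\ge\tfrac12\ge\lambda_{\lceil2NW\rceil},\tag{3}$$
which is the discrete form of a result of Landau [6].

For general $\epsilon\in(0,\frac12)$, the bounds in [4, 5] on the width of the transition region grow like $1/\epsilon$. Karnik, Romberg, and Davenport [3, Theorems 1 and 2] proved that
$$\#\{k:\epsilon<\lambda_k<1-\epsilon\}\le2\left\lceil\frac1{\pi^2}\log(4N)\log\frac{4}{\epsilon(1-\epsilon)}\right\rceil\tag{4}$$
and
$$\#\{k:\epsilon<\lambda_k<1-\epsilon\}\le\frac2{\pi^2}\log(100NW+25)\log\frac5{\epsilon(1-\epsilon)}+7.\tag{5}$$
In their example $N=1000$, $W=\frac18$, $\epsilon=10^{-3}$, these give $14$ and $23$, and the true width is $12$. Gomez, Huber, and Mayeli [7] recently extended (4) to unions of bands. For a single band their bound is again (4).

### 3.2 Prior results on PSWF eigenvalues

Landau and Widom [8] proved that for fixed $\epsilon$,
$$\#\{k:\widetilde\lambda_k>\epsilon\}=\frac{2c}\pi+\frac{L}{\pi^2}\log c+o(\log c)\qquad\text{as }c\to\infty.$$
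The bound (5) holds for the PSWF eigenvalues with $NW$ replaced by $c/\pi$ [3, Theorem 3].

For $k\ge\frac{2c}\pi$, Bonami and Karoui [9] expressed $\log\widetilde\lambda_k$ through elliptic integrals with an error $O(\log k)$. For $k$ below $\frac{2c}{\pi}$ by at least a multiple of $\log^2c$, Kulikov [10] determined $\log(1-\widetilde\lambda_k)$ up to constant factors. Kulikov and Dam Larsen [11] showed that for some constant $C$, the width of the transition region is
$$O\left(\log\tfrac1\epsilon\,\log\frac{Cc}{\log(1/\epsilon)}\right)$$
down to exponentially small $\epsilon$, and that this order is attained once $\epsilon<c^{-C}$.

The most precise uniform count that we know of is due to Azimifard [12]. It rests on Riemann–Hilbert asymptotics for the sine kernel determinant and, in our normalization, reads
$$\#\{k:\widetilde\lambda_k>\epsilon\}=\frac{2c}\pi+\frac L{\pi^2}\log\frac{8\pi c}{|L|}+O(\log c+|L|).\tag{6}$$
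It holds for large $c$ when $6\le -L\le(2c/\pi)^{1/3}$, and when $6\le L\le A\log c$ for a fixed $A$.

### 3.3 New results

Our main theorem says that the numbers $\ell_m$ interlace the DPSS eigenvalues.

**Theorem 1.** *For any $N\in\mathbb N$ and $W\in(0,\frac12)$,*
$$\ell_k<\log\frac{1-\lambda_k}{\lambda_k}<\ell_{k+1}\qquad\text{for }k=0,\dots,N-1.\tag{7}$$
*Consequently, for any $\epsilon\in(0,1)$,*
$$\lfloor G(L)\rfloor\le\#\{k:\lambda_k>\epsilon\}\le\#\{k:\lambda_k\ge\epsilon\}\le\lceil G(L)\rceil,\tag{8}$$
*and for any $\epsilon\in(0,\frac12)$,*
$$\Big|\#\{k:\epsilon<\lambda_k<1-\epsilon\}-\big(G(L)-G(-L)\big)\Big|<2.\tag{9}$$

Since $G(0)=2NW$, the case $\epsilon=\frac12$ of (8) recovers (3). Theorem 1 thus extends the precision of (3) to every threshold.

The function $G$ has simple closed-form bounds. For $S,L>0$, put
$$\Delta_+=\frac L{\pi^2}\left[1+\log\left(\frac SL+6\right)\right],\qquad \Delta_-=\frac L{\pi^2}\left[1+\log\left(\frac SL-16\right)\right],$$
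with the convention that $\Delta_-=0$ when $L\ge S/16$.

**Theorem 2.** *Let $N\in\mathbb N$, $W\in(0,\frac12)$, $\epsilon\in(0,\frac12)$, and $S=4\pi N\sin(2\pi W)$. Then $G(L)-2NW$ and $2NW-G(-L)$ both lie in $[\Delta_-,\Delta_+]$. In particular,*
$$2\Delta_--2<\#\{k:\epsilon<\lambda_k<1-\epsilon\}<2\Delta_++2.$$

When $L<S/16$, the two sides differ by at most $4+\frac{44L^2}{\pi^2(S-16L)}$. This is $4+o(1)$ when $S\to\infty$ and $L=o(\sqrt S)$. The upper bound is smaller than (5) for all parameters, even after it is weakened to the same form.

**Corollary 1.** *For any $N\in\mathbb N$, $W\in(0,\frac12)$, and $\epsilon\in(0,\frac12)$,*
$$\#\{k:\epsilon<\lambda_k<1-\epsilon\}<\frac2{\pi^2}\log(72NW+17)\log\frac5{\epsilon(1-\epsilon)}+2.$$

The next corollary shows how tightly (7) locates an individual eigenvalue.

**Corollary 2.** *Let $S$ be as in Theorem 2, let $0\le k\le N-1$, and put $\ell=\max\{|\ell_k|,|\ell_{k+1}|\}$. If $\ell<S/17$, then*
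$$\ell_{k+1}-\ell_k\le\frac{\pi^2}{\log(S/\ell-16)}.$$

So (7) determines both $\lambda_k$ and $1-\lambda_k$ up to an absolute constant factor when $\ell\le S/18$, and up to a factor $1+o(1)$ when $\ell=o(S)$.

These results pass to the continuous-time limit.

**Theorem 3.** *For any $c>0$ and any integer $k\ge0$,*
$$\widetilde\ell_k\le\log\frac{1-\widetilde\lambda_k}{\widetilde\lambda_k}\le\widetilde\ell_{k+1}.$$
*For any $\epsilon\in(0,1)$,*
$$\Big|\#\{k:\widetilde\lambda_k>\epsilon\}-\widetilde G(L)\Big|\le1 .$$
*Now let $S=8\pi c$. For any $\epsilon\in(0,\frac12)$, both $\widetilde G(L)-\frac{2c}\pi$ and $\frac{2c}\pi-\widetilde G(-L)$ lie in $[\Delta_-,\Delta_+]$, and*
$$2\Delta_--2\le\#\{k:\epsilon<\widetilde\lambda_k<1-\epsilon\}\le2\Delta_++2.$$
*Corollary 2 also holds, with this $S$, for the numbers $\widetilde\ell_k$.*

In particular, for $0<|L|\le\pi c/4$,
$$\left|\#\{k:\widetilde\lambda_k>\epsilon\}-\frac{2c}\pi-\frac L{\pi^2}\log\frac{8\pi ec}{|L|}\right|\le1+O(L^2/c).$$
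On the ranges covered by (6), this identifies the term of order $L$ and reduces the error from $O(\log c+|L|)$ to $1+o(1)$. The formula involving $\widetilde G$ keeps an error of at most $1$ at all other thresholds.

## 4 Proof of the Interlacing Bounds (Theorem 1)

### 4.1 Proof overview

We use Slepian's differential operator [2], which commutes with the prolate matrix and has eigenvalues $\theta_0>\dots>\theta_{N-1}$. The argument has three steps.

1. On the vertical lines $\operatorname{Re}\omega=0$ and $\operatorname{Re}\omega=\pi$, the differential equation does not oscillate. We show that $(1-\lambda_k)/\lambda_k$ is exactly the ratio of the growth factors of its solutions along these two lines.
2. On the real axis, we count zeros to bound $\theta_k$ from below.
3. We bound one growth factor from above and the other from below. The bound on $\theta_k$ forces the combined error to have the correct sign.

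The tools in steps 2 and 3 are classical: Sturm comparison, Riccati equations, and the Liouville–Green approximation [13]. Zero counting has been used to bound the eigenvalues of the PSWF differential operator by Osipov [14] and by Bonami and Karoui [15]. The idea of recovering $\lambda_k$ asymptotically from the differential equation goes back at least to Slepian [2, 16].

The growth factors will be compared with the integrals
$$J_a(b)=\int_0^\infty\left(\sqrt{\frac{\cosh y-b}{\cosh y-a}}-1\right)dy.$$
The following identities are proved in Appendix A.

**Lemma 1.** *For $a\in(-1,1)$ and $b\in[-1,1]$,*
$$\Phi_a(b)+\Phi_{-a}(-b)=1\qquad\text{and}\qquad\Psi_a(b)=-\Psi_{-a}(-b)=J_a(b)-J_{-a}(-b).$$

Replacing $W$ by $\frac12-W$ replaces $a$ by $-a$. By Lemma 1 and (1), it also replaces $\ell_m$ by $-\ell_{N-m}$ and $L_k$ by $-L_{N-1-k}$. The lower bounds in (7) therefore follow from the upper bounds for the bandwidth $\frac12-W$. So to prove (7), it suffices to show for all $N$, $W$, and $k$ that
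$$L_k<NJ_a(b)-NJ_{-a}(-b),\qquad\text{where }b=b_{k+1}.\tag{10}$$

### 4.2 The commuting differential operator

Define
$$\mathcal LU=\big((\cos\omega-a)U'\big)'+\frac{N^2-1}4\cos\omega\cdot U.$$
For $n\in\mathbb Z$, put $j_n=n-\frac{N-1}2$, $e_n(\omega)=e^{ij_n\omega}$, and $\gamma_n=\frac12n(N-n)$. Direct differentiation gives
$$\mathcal Le_n=\gamma_ne_{n-1}+aj_n^2e_n+\gamma_{n+1}e_{n+1}.\tag{11}$$
Since $\gamma_0=\gamma_N=0$, the operator $\mathcal L$ preserves $\mathcal P=\operatorname{span}\{e_0,\dots,e_{N-1}\}$. It acts there as a real symmetric tridiagonal matrix $\mathbf T$ with non-zero off-diagonal entries, so its eigenvalues $\theta_0>\dots>\theta_{N-1}$ are simple. The absolute row sums of $\mathbf T$ are $\frac{N^2-1}4-(1-|a|)j_n^2$, and hence
$$|4\theta_k|\le N^2-1.\tag{12}$$
On the real axis, $\mathcal P$ is closed under complex conjugation. We may thus choose eigenfunctions $U_k\in\mathcal P$ that are real there.

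**Lemma 2** (cf. [2])**.** *The function $U_k$ has at most $k$ zeros in $(-\alpha,\alpha)$.*

*Proof.* Let $\omega_1<\omega_2$ be consecutive points of the set consisting of $\pm\alpha$ and the zeros of $U_j$ in $(-\alpha,\alpha)$. Suppose that $U_{j+1}$ has no zero in $(\omega_1,\omega_2)$. We may take both functions to be positive there. Then
$$w=(\cos\omega-a)(U_{j+1}U_j'-U_jU_{j+1}')$$
satisfies $w'=(\theta_j-\theta_{j+1})U_jU_{j+1}>0$ and $w(\omega_1)\ge0\ge w(\omega_2)$, which is impossible.

So $U_{j+1}$ has more zeros in $(-\alpha,\alpha)$ than $U_j$. The lemma follows because $U_{N-1}/e_0$ is a polynomial in $e^{i\omega}$ of degree at most $N-1$. ∎

We will use the equation $\mathcal LU=\theta U$ in normal form. For $x>a$, define
$$V_{a,\theta}(x)=\frac{N^2x-a-4\theta}{4(x-a)}+\frac{1-a^2}{4(x-a)^2}.\tag{13}$$
If $\mathcal LU=\theta U$, then substitution shows that
$$\begin{aligned}
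v(\omega)&=\sqrt{\cos\omega-a}\;U(\omega)&&\text{satisfies}&v''&=-V_{a,\theta}(\cos\omega)\,v\quad\text{on }(-\alpha,\alpha),\\
v(y)&=\sqrt{2(\cosh y-a)}\;U(iy)&&\text{satisfies}&v''&=V_{a,\theta}(\cosh y)\,v\quad\text{on }\mathbb R,\\
v(y)&=\sqrt{2(\cosh y+a)}\;U(\pi+iy)&&\text{satisfies}&v''&=V_{-a,-\theta}(\cosh y)\,v\quad\text{on }\mathbb R.
\end{aligned}\tag{14}$$

### 4.3 An exact formula for $\lambda_k$

Call a function $V$ on $\mathbb R$ *admissible* if it is even, continuous, and positive, and $V(y)=\frac{N^2}4+O(e^{-|y|})$. For such $V$, the equation $v''=Vv$ has a unique solution with $v(y)\sim e^{Ny/2}$ as $y\to-\infty$. We define its growth factor (the Jost function of scattering theory) by
$$D(V)=\lim_{y\to+\infty}e^{-Ny/2}v(y).$$
The following properties are proved in Appendix B.

**Lemma 3.** *Let $V$ be admissible, let $v$ be as above, and put $\check v(y)=v(-y)$.*

*(a) We have $\check vv'-\check v'v=ND(V)>0$. If $V_1<V_2$ are admissible, then $D(V_1)<D(V_2)$.*

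*(b) Let $g>0$ be smooth, with $g-\frac N2$, $g'$, and $g''$ all $O(e^{-|y|})$. Let $\phi$ be a positive multiple of $g^{-1/2}$. Then*
$$\log D(V)\le\int_{\mathbb R}\left(g-\frac N2\right)dy+\int_{\mathbb R}\frac{V-g^2-\phi''/\phi}{2g}\,dy.$$

*(c) Let $\phi>0$ be smooth, with $\phi\to1$ and $\phi'\to0$ at $\pm\infty$. Let $g\ge0$ be continuous, with $g-\frac N2$ integrable. If $V-\phi''/\phi\ge g^2$, then*
$$\log D(V)\ge\int_{\mathbb R}\left(g-\frac N2\right)dy.$$

If $|4\theta|\le N^2-1$ and $x\ge1$, the first term of (13) is at least $\frac14$. So $y\mapsto V_{a,\theta}(\cosh y)$ is admissible, and we write $D(a,\theta)$ for its growth factor. The same applies to $(-a,-\theta)$.

**Lemma 4.** *For $k=0,\dots,N-1$,*
$$\frac{1-\lambda_k}{\lambda_k}=\frac{D(a,\theta_k)}{D(-a,-\theta_k)}.$$

*Proof.* Write $\theta=\theta_k$ and $U=U_k=\sum_{n=0}^{N-1}\mathbf s[n]e_n$. For $n\in\mathbb Z$, put
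$$f_n=\frac1{2\pi}\int_{-\alpha}^\alpha U\,\overline{e_n}\,d\omega .$$
Then $(f_0,\dots,f_{N-1})=\mathbf{Bs}$. Since $\cos\omega-a$ vanishes at $\pm\alpha$, integration by parts and (11) give
$$\theta f_n=\gamma_nf_{n-1}+aj_n^2f_n+\gamma_{n+1}f_{n+1}\qquad\text{for all }n\in\mathbb Z.\tag{15}$$
As $\gamma_0=\gamma_N=0$, this recurrence splits into the blocks $n<0$, $0\le n<N$, and $n\ge N$.

The middle block says that $\mathbf{TBs}=\theta\mathbf{Bs}$. Since $\theta$ is simple, $\mathbf{Bs}=\lambda\mathbf s$ for some DPSS eigenvalue $\lambda$. The sequence $(f_n)$ is square summable, so the outer blocks say that
$$U_+=\sum_{n\ge N}f_ne_n\qquad\text{and}\qquad U_-=\sum_{n<0}f_ne_n$$
are analytic solutions of $\mathcal LU_\pm=\theta U_\pm$ in the upper and lower half-planes respectively.

The singular points of this equation are $\pm\alpha+2\pi\mathbb Z$. Hence $U_+$ and $U_-$ continue analytically to each of the strips
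$$\Omega_0=\{|\operatorname{Re}\omega|<\alpha\}\qquad\text{and}\qquad\Omega_\pi=\{\alpha<\operatorname{Re}\omega<2\pi-\alpha\}.$$
The $e_n$ form an orthogonal basis of $L_2([-\alpha,2\pi-\alpha])$, in which $\sum_nf_ne_n=\mathbf 1_{(-\alpha,\alpha)}U$. As $y\downarrow0$, the functions $U_\pm(\cdot\pm iy)$ converge in this space to the corresponding parts of the series. Therefore
$$U_++U_-=(1-\lambda)U\ \text{ on }\Omega_0,\qquad U_++U_-=-\lambda U\ \text{ on }\Omega_\pi,\tag{16}$$
first almost everywhere on the real intervals, and then on the strips by analyticity.

If $f_N=0$, then (15) gives $U_+=0$. By (16), $U_-$ then equals both $(1-\lambda)U$ and $-\lambda U$ throughout the lower half-plane, which is impossible. So $f_N\ne0$, and in the same way $f_{-1}\ne0$.

For two solutions, the bracket $[X,Y]=(\cos\omega-a)(XY'-X'Y)$ is locally constant. Let $w$ be the value of $[U_+,U]$ in the upper half-plane. By (16), the bracket $[U_+,U_-]$ equals $(1-\lambda)w$ on $\Omega_0$ and $-\lambda w$ on $\Omega_\pi$.

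We now evaluate these brackets on the vertical lines. The functions $v_\pm(y)=\sqrt{2(\cosh y-a)}\,U_\pm(iy)$ satisfy
$$v_+\sim f_Ne^{-Ny/2}\ \text{ as }y\to+\infty,\qquad v_-\sim f_{-1}e^{Ny/2}\ \text{ as }y\to-\infty,$$
and $v_+v_-'-v_+'v_-=2i[U_+,U_-]$. By (14) and Lemma 3(a),
$$Nf_Nf_{-1}D(a,\theta)=2i(1-\lambda)w.$$
On the line $\omega=\pi+iy$, the two leading coefficients acquire the factors $e^{\pm i(N+1)\pi/2}$, whose product is $1$. There $\cos\omega-a=-(\cosh y+a)$, so the Wronskian equals $-2i[U_+,U_-]$. Hence
$$Nf_Nf_{-1}D(-a,-\theta)=2i\lambda w.$$
The left sides are non-zero, and dividing gives $(1-\lambda)/\lambda=D(a,\theta_k)/D(-a,-\theta_k)$.

By (13) and Lemma 3(a), this ratio increases strictly with $k$. The $N$ eigenvectors of $\mathbf T$ therefore carry the eigenvalues of $\mathbf B$ in decreasing order, and so $\lambda=\lambda_k$. ∎

### 4.4 A lower bound on $\theta_k$

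For $b\in[-1,1)$ and $x>\max\{a,b\}$, write
$$p=x-a,\qquad q=x-b,\qquad r=\frac pq,\qquad\phi=r^{1/4},\qquad g=\frac N2\,r^{-1/2},$$
and define
$$h(x)=h_{a,b}(x)=xr+\frac{(1-x^2)(1-2r+5r^2)}{4p}.$$
Let $\mathcal D=(x^2-1)\frac{d^2}{dx^2}+x\frac d{dx}$. This operator is $\frac{d^2}{dy^2}$ when $x=\cosh y$, and $-\frac{d^2}{d\omega^2}$ when $x=\cos\omega$. We have
$$\frac{\phi_x}{\phi}=\frac{1-r}{4p},\qquad\frac{\phi_{xx}}\phi=\frac{5r^2-2r-3}{16p^2},\qquad4pV_{a,\theta}=N^2x-4\theta+x+\frac{1-x^2}p.$$
Combining these gives
$$V_{a,\theta}-\frac{\mathcal D\phi}{\phi}=\frac{N^2x-4\theta+h}{4p}=g^2+\frac{h-\eta}{4p},\qquad\text{where }\eta=4\theta-N^2b.\tag{17}$$
The sign of $h-\eta$ thus decides whether the Liouville–Green approximation errs upwards or downwards. Put
$$\eta_0=\begin{cases}\dfrac{1-a}{1-b}&\text{if }b\ge a,\\[2mm]\dfrac{1-a}4&\text{if }b<a.\end{cases}$$

**Lemma 5.** *We have $h(x)>\eta_0$ for $\max\{a,b\}<x<1$. If $b\ge a$, we also have $h(x)\le\eta_0$ for $x\ge1$.*

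*Proof.* Suppose that $b\ge a$. Then $r=1+\frac{b-a}q\ge1$, and $\eta_0$ is the value of $r$ at $x=1$. Therefore
$$h-\eta_0=(1-x)\left[\frac{(1+x)(1-2r+5r^2)}{4p}-r+\frac{b-a}{(1-b)q}\right].$$
The bracket is positive because $1+x>p$ and $1-2r+5r^2\ge4r^2\ge4r$. This proves both claims.

Now suppose that $b<a<x<1$. Since $q\le1+x$, we have $p\le r(1+x)$. Hence
$$\frac{1-x^2}p\ge\frac{1-x}r\qquad\text{and}\qquad1-a=(1-x)+p\le(1-x)+r(1+x).$$
Writing $4xr=2r(1+x)-2r(1-x)$, we obtain
$$4h-(1-a)\ge(1-x)\left(\frac1r+3r-3\right)+(1+x)r.$$
This is positive because $\frac1r+3r\ge2\sqrt3>3$. ∎

**Lemma 6.** *Let $0\le k\le N-1$ and $b=b_{k+1}$. Then $\eta=4\theta_k-N^2b$ satisfies $\eta>\eta_0$.*

*Proof.* Note that $b\in[-1,1)$. Let $\omega_*=\arccos(\max\{a,b\})$, and take $x=\cos\omega$ for $|\omega|<\omega_*$. Define
$$\zeta(\omega)=\int_{-\omega_*}^\omega g\,d\omega',\qquad z=\phi\sin\zeta,\qquad v=\sqrt p\,U_k.$$
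The phase $\zeta$ increases from $0$ to $\pi N\Phi_a(b)=(k+1)\pi$. So the zeros of $z$ divide $(-\omega_*,\omega_*)$ into $k+1$ open intervals.

Since $\phi^2g$ is constant, $z''=-(g^2+\mathcal D\phi/\phi)z$. By (14) and (17), the Wronskian $w=vz'-v'z$ satisfies
$$w'=\frac{h-\eta}{4p}\,vz.$$
It also tends to $0$ at $\pm\omega_*$. To see this, let $d$ be the distance to the endpoint.

- If $b\le a$, then $v=O(d^{1/2})$, $v'=O(d^{-1/2})$, $z=O(d^{3/4})$, and $z'=O(d^{-1/4})$.
- If $b>a$, then $v$ and $v'$ are bounded, $z=O(d^{5/4})$, and $z'=O(d^{1/4})$.

In both cases $w=O(d^{1/4})$.

Assume that $\eta\le\eta_0$. By Lemma 5, $h-\eta>0$ except possibly at $\omega=0$. Let $(\omega_1,\omega_2)$ be one of the $k+1$ intervals, and suppose that $v$ has no zero in it. After changing signs, we may take $v,z>0$ there. Then $w$ is strictly increasing, while $w(\omega_1+)\ge0\ge w(\omega_2-)$. This is impossible.

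So $U_k$ has at least $k+1$ zeros in $(-\omega_*,\omega_*)\subset(-\alpha,\alpha)$, which contradicts Lemma 2. ∎

### 4.5 Proof of Theorem 1

Fix $k$, and let $b=b_{k+1}$, $\theta=\theta_k$, and $\eta=4\theta-N^2b$. By Lemma 6, $\eta>\eta_0>0$. Throughout this subsection, $x=\cosh y$.

Lemma 3(b) and (17) give
$$\log D(a,\theta)\le NJ_a(b)+\frac1{2N}\int_0^\infty\frac{h-\eta}{\sqrt{pq}}\,dy.\tag{18}$$
We prove (10) by combining this with a lower bound on $D(-a,-\theta)$.

#### The case $b\ge a$

By Lemma 5, $h-\eta<0$ for $x\ge1$. So (18) gives $\log D(a,\theta)<NJ_a(b)$.

Since $\eta>\eta_0\ge1$, we also have
$$V_{-a,-\theta}(x)=\frac{N^2(x+b)+a+\eta}{4(x+a)}+\frac{1-a^2}{4(x+a)^2}\ge\frac{N^2}4\cdot\frac{x+b}{x+a}.$$
Lemma 3(c) with $\phi=1$ gives $\log D(-a,-\theta)\ge NJ_{-a}(-b)$. Now (10) follows from Lemma 4.

#### The case $b<a$

In this case we compare both error terms with $\frac1{2N}$. Since $\frac{dr}{dx}=\frac{r(1-r)}p$, any polynomial $P$ satisfies
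$$\frac d{dy}\,\frac{P(r)\sinh y}{\sqrt{pq}}=\frac1{\sqrt{pq}}\left[xP(r)+\frac{x^2-1}{p}\left(r(1-r)P'(r)-\frac{1+r}2P(r)\right)\right].\tag{19}$$
The integral of the left side over $(0,\infty)$ is $P(1)$.

For $P(r)=r$, the bracket in (19) equals
$$h+\frac{(x^2-1)(1-r^2)}{4p},$$
which is at least $h$ because $0<r<1$. Hence $\int_0^\infty h/\sqrt{pq}\,dy\le1$. As $\eta>0$, (18) yields
$$\log D(a,\theta)<NJ_a(b)+\frac1{2N}.\tag{20}$$

For the second growth factor, we use the functions of Section 4.4 with $(a,b)$ replaced by $(-a,-1)$. These are
$$\hat r=\frac{x+a}{x+1},\qquad\hat\phi=\hat r^{1/4},\qquad\hat h=h_{-a,-1}=1-\frac{3(1-a)}{2(x+1)}+\frac{1-a^2}{4(x+a)}.$$
Put $\mu(x)=\hat h(x)+\eta_0=\hat h(x)+\frac{1-a}4$. We need three facts about $\mu$ on $x\ge1$.

First, $\mu\ge1-\frac34(1-a)+\frac14(1-a)=\frac{1+a}2>0$.

Second, $b+\mu/N^2\le1$. Indeed, $\frac{1+a}{x+a}\le\frac2{x+1}$ gives $\hat h\le1$, and so $\mu\le\frac32$. On the other hand,
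$$\frac1N\le\Phi_a(b)=\frac1\pi\int_a^1\sqrt{\frac{\xi-b}{\xi+1}}\,\frac{d\xi}{\sqrt{(\xi-a)(1-\xi)}}\le\sqrt{\frac{1-b}2},$$
so $N^2(1-b)\ge2$.

Third,
$$\int_0^\infty\frac{\mu\,dy}{\sqrt{(x+a)(x+1)}}\ge1.\tag{21}$$
To see this, apply (19) with the parameters $(-a,-1)$ and $P(r)=\frac{1+r}2$. The bracket is then $\hat h+\frac{1-a}{2(x+1)}$, which is at most $\mu$.

The first equality in (17), with $(a,b,\theta)$ replaced by $(-a,-1,-\theta)$, gives
$$V_{-a,-\theta}-\frac{\mathcal D\hat\phi}{\hat\phi}=\frac{N^2(x+b)+\eta+\hat h}{4(x+a)}\ge\frac{N^2}4\cdot\frac{x+b+\mu/N^2}{x+a}.$$
By the first two facts,
$$\sqrt{x+b+\mu/N^2}\ge\sqrt{x+b}+\frac{\mu}{2N^2\sqrt{x+1}}.$$
Lemma 3(c) and (21) now give
$$\log D(-a,-\theta)\ge NJ_{-a}(-b)+\frac1{2N}\int_0^\infty\frac{\mu\,dy}{\sqrt{(x+a)(x+1)}}\ge NJ_{-a}(-b)+\frac1{2N}.$$
Subtracting this from (20) and applying Lemma 4 proves (10). This completes the proof of (7).

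#### Counting the eigenvalues

By (7), we have $k<G(L_k)<k+1$.

If $k+1\le\lfloor G(L)\rfloor$, then $G(L_k)<G(L)$. Hence $L_k<L$, that is, $\lambda_k>\epsilon$. If $k\ge\lceil G(L)\rceil$, then $G(L_k)>G(L)$, and so $\lambda_k<\epsilon$. This proves (8).

For $\epsilon<\frac12$, the width of the transition region is
$$\#\{k:\lambda_k>\epsilon\}-\#\{k:\lambda_k\ge1-\epsilon\}.$$
By (8), these two terms differ from $G(L)$ and $G(-L)$ respectively by less than $1$. This proves (9). ∎

## 5 Proof of the Closed-Form Bounds (Theorem 2 and Corollaries 1 and 2)

Let $S=4\pi N\sin\alpha$. All three results follow from one estimate on the slope of $G$, which is proved in Appendix A.

**Lemma 7.** *The function $G$ is continuously differentiable away from $\ell_0$, $0$, and $\ell_N$. At every other point $t$,*
$$\frac S{|t|}-16\le\exp\big(\pi^2G'(t)\big)\le\frac S{|t|}+6.$$

### 5.1 Proof of Theorem 2

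For all but finitely many $t\in[-L,L]$, Lemma 7 gives
$$\frac{S-16L}{|t|}\le\exp\big(\pi^2G'(t)\big)\le\frac{S+6L}{|t|}.$$
We take logarithms and integrate over $(0,L)$ and over $(-L,0)$, using $G(0)=2NW$ and
$$\int_0^L\log\frac Ct\,dt=L\left(1+\log\frac CL\right).$$
This shows that $G(L)-2NW$ and $2NW-G(-L)$ are at most $\Delta_+$, and that they are at least $\Delta_-$ when $L<S/16$. When $L\ge S/16$, the lower bound $\Delta_-=0$ holds because $G$ is non-decreasing. The bounds on the width now follow from (9). ∎

### 5.2 Proof of Corollary 1

The quantity $\Delta_+$ is increasing in $L$ and in $S$. Put $L'=\log\frac5{\epsilon(1-\epsilon)}$. Then $L'\ge L$ and $L'\ge\log20$. Also $S\le8\pi^2NW$. Hence
$$2\Delta_+\le\frac{2L'}{\pi^2}\log\left(\frac{8\pi^2e}{\log20}NW+6e\right)\le\frac{2L'}{\pi^2}\log(72NW+17),$$
and Theorem 2 gives the result. ∎

### 5.3 Proof of Corollary 2

By Lemma 7,
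$$1=G(\ell_{k+1})-G(\ell_k)\ge\frac{\ell_{k+1}-\ell_k}{\pi^2}\log\left(\frac S\ell-16\right).$$
The logarithm is positive when $\ell<S/17$. ∎

## 6 Proof of the PSWF Eigenvalue Bounds (Theorem 3)

As in [3], we set $W=\frac c{\pi N}$ and let $N\to\infty$. Put $\sigma=\sin(c/N)$, so that $a=1-2\sigma^2$. The substitutions $b=1-2\sigma^2\tau^2$ and $x=1-2\sigma^2\xi^2$ give
$$N\Phi_a(b)=\frac{2N\sigma}\pi\int_0^{\min\{1,\tau\}}\sqrt{\frac{\tau^2-\xi^2}{1-\xi^2}}\,\frac{d\xi}{\sqrt{1-\sigma^2\xi^2}}$$
and
$$N\Psi_a(b)=2N\sigma\int_1^\tau\sqrt{\frac{\tau^2-\xi^2}{\xi^2-1}}\,\frac{d\xi}{\sqrt{1-\sigma^2\xi^2}}.$$
These converge to $c\widetilde\Phi(\tau)$ and $c\widetilde\Psi(\tau)$, uniformly for bounded $\tau$. Both limits are continuous and strictly increasing. It follows that $\ell_m\to\widetilde\ell_m$ for each $m$, and that $G(t)\to\widetilde G(t)$ for each $t\in\mathbb R$. Also, $2NW=\frac{2c}\pi$ and $4\pi N\sin(2\pi W)\to8\pi c$.

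Using (2), we pass to the limit in (7) and obtain the interlacing inequalities. Passing to the limit in the first assertion of Theorem 2 and in Corollary 2 gives the stated bounds on $\widetilde G(\pm L)$ and on $\widetilde\ell_{k+1}-\widetilde\ell_k$.

It remains to count. Let $n$ be either $\#\{k:\widetilde\lambda_k>\epsilon\}$ or $\#\{k:\widetilde\lambda_k\ge\epsilon\}$. Since $\widetilde\lambda_n\le\epsilon$, interlacing gives $L\le\widetilde\ell_{n+1}$, and so $\widetilde G(L)\le n+1$. If $n\ge1$, then $\widetilde\lambda_{n-1}\ge\epsilon$ gives $L\ge\widetilde\ell_{n-1}$, and so $\widetilde G(L)\ge n-1$. The last inequality is trivial for $n=0$.

Thus $|n-\widetilde G(L)|\le1$. Applying this at the thresholds $\epsilon$ and $1-\epsilon$ gives the bounds on the width of the transition region. ∎

## 7 Numerical Results

When $2NW$ is an integer, (8) and Theorem 2 place the width of the transition region between $2\lfloor\Delta_-\rfloor$ and $2\lceil\Delta_+\rceil$. The table compares this range with the upper bounds (4) and (5), for parameters in the ranges considered in [3]. The entries are evaluations of the formulas and involve no eigenvalue computations.

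| $N$ | $W$ | $\epsilon$ | $\Delta_-$ | $\Delta_+$ | New range for the width | Bound (4) | Bound (5) |
|---|---|---|---|---|---|---|---|
| $1000$ | $1/8$ | $10^{-3}$ | 5.70 | 5.71 | 10 to 12 | 14 | 23 |
| $2^{16}$ | $1/4$ | $10^{-8}$ | 21.85 | 21.85 | 42 to 44 | 52 | 65 |
| $2^{16}$ | $1/4$ | $10^{-13}$ | 34.03 | 34.04 | 68 to 70 | 80 | 98 |
| $2^{16}$ | $2^{-10}$ | $10^{-13}$ | 18.29 | 18.69 | 36 to 38 | 80 | 63 |

In the first row, our results say that $255$ or $256$ eigenvalues exceed $0.001$, and that $244$ or $245$ eigenvalues are at least $0.999$. The values computed in [3] are $256$ and $244$.

## References

[1] D. Slepian and H. O. Pollak. Prolate spheroidal wave functions, Fourier analysis and uncertainty I. *Bell Syst. Tech. J.*, 40, 1961.

[2] D. Slepian. Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: The discrete case. *Bell Syst. Tech. J.*, 57, 1978.

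[3] S. Karnik, J. Romberg, and M. A. Davenport. Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences. *Appl. Comput. Harmon. Anal.*, 55:97–128, 2021. arXiv:2006.00427.

[4] M. Boulsane, N. Bourguiba, and A. Karoui. Discrete prolate spheroidal wave functions: Further spectral analysis and some related applications. *J. Sci. Comput.*, 82, 2020. arXiv:1905.08354.

[5] Z. Zhu and M. B. Wakin. Approximating sampled sinusoids and multiband signals using multiband modulated DPSS dictionaries. *J. Fourier Anal. Appl.*, 23, 2017.

[6] H. J. Landau. On the density of phase-space expansions. *IEEE Trans. Inform. Theory*, 39, 1993.

[7] L. Gomez, H. Huber, and A. Mayeli. Displacement structure and eigenvalue bounds for multiband prolate matrices. arXiv:2610.32082, 2026.

[8] H. J. Landau and H. Widom. Eigenvalue distribution of time and frequency limiting. *J. Math. Anal. Appl.*, 77, 1980.

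[9] A. Bonami and A. Karoui. Spectral decay of time and frequency limiting operator. *Appl. Comput. Harmon. Anal.*, 42, 2017. arXiv:1509.02646.

[10] A. Kulikov. Sharp estimates for eigenvalues of localization operators before the plunge region. arXiv:2603.07407, 2026.

[11] A. Kulikov and M. Dam Larsen. Sharp estimates for eigenvalues of localization operators with applications to area laws. arXiv:2603.23832, 2026.

[12] A. Azimifard. Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds. arXiv:2608.15808, 2026.

[13] F. W. J. Olver. *Asymptotics and Special Functions*. Academic Press, 1974.

[14] A. Osipov. Certain inequalities involving prolate spheroidal wave functions and associated quantities. *Appl. Comput. Harmon. Anal.*, 35, 2013. arXiv:1206.4056.

[15] A. Bonami and A. Karoui. Uniform approximation and explicit estimates for the prolate spheroidal wave functions. *Constr. Approx.*, 43, 2016. arXiv:1405.3676.

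[16] D. Slepian. Some asymptotic expansions for prolate spheroidal wave functions. *J. Math. and Phys.*, 44, 1965.

[17] E. T. Whittaker and G. N. Watson. *A Course of Modern Analysis*, 4th edition. Cambridge University Press, 1927.

## A Properties of the elliptic integrals

### Proof of Lemma 1

The substitution $x\mapsto-x$ gives $\Psi_{-a}(-b)=-\Psi_a(b)$. The remaining claims are trivial for $b=a$, and they are unchanged under $(a,b)\mapsto(-a,-b)$. So we may assume that $b<a$. Put $\beta=\arccos b\in(\alpha,\pi]$.

In the half-strip $0<\operatorname{Re}\omega<\pi$, $\operatorname{Im}\omega>0$, we have $\operatorname{Im}\cos\omega<0$. Hence
$$\frac{\cos\omega-b}{\cos\omega-a}=1+\frac{a-b}{\cos\omega-a}$$
has positive imaginary part there, and its principal square root $f$ is analytic. The boundary values of $f$ are $i|f|$ on $(\alpha,\beta)$ and $|f|$ on the rest of the boundary. Moreover, $f=O(|\omega-\alpha|^{-1/2})$ near $\alpha$, and $f-1$ decays exponentially as $\operatorname{Im}\omega\to\infty$.

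Cauchy's theorem for $f-1$ therefore gives
$$\pi\Phi_a(b)+i\Psi_a(b)+\pi\Phi_{-a}(-b)-\pi=\int_0^\pi(f-1)\,d\omega=iJ_a(b)-iJ_{-a}(-b).$$
Taking real and imaginary parts proves the lemma. ∎

### Proof of Lemma 7

Lemma 1 gives $G_{N,1/2-W}(-t)=N-G_{N,W}(t)$, and $S$ is the same for both bandwidths. So we may assume that $t>0$.

First let $0<t<\ell_N$. Write $t=N\Psi_a(b)$ with $b=\cos\beta$ and $\alpha<\beta<\pi$. Define $u>0$ and $\kappa,\kappa'\in(0,1)$ by
$$\kappa'=e^{-u}=\frac{\tan(\alpha/2)}{\tan(\beta/2)},\qquad\kappa^2=1-\kappa'^2=\frac{2(a-b)}{(1+a)(1-b)}.$$
Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $\kappa$ and $\kappa'$. Differentiating and reducing to Legendre's form gives
$$-\Psi_a'(b)=\frac12\int_b^a\frac{dx}{\sqrt{(1-x^2)(a-x)(x-b)}}=\frac{K}{\sqrt{(1+a)(1-b)}},$$
$$-\Phi_a'(b)=\frac1{2\pi}\int_a^1\frac{dx}{\sqrt{(1-x^2)(x-a)(x-b)}}=\frac{K'}{\pi\sqrt{(1+a)(1-b)}}.$$
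Thus $G'(t)=K'/(\pi K)$. In other words, $\exp(\pi^2G'(t))=1/\nu$, where $\nu=e^{-\pi K'/K}$ is the nome.

We use two classical identities for the nome [17, Chapters 21 and 22]:
$$\frac{\kappa^2}{\kappa'^2}=16\nu\prod_{n\ge1}\left(\frac{1+\nu^{2n}}{1-\nu^{2n-1}}\right)^8,\qquad\frac{1-\sqrt{\kappa'}}{1+\sqrt{\kappa'}}=\frac{2(\nu+\nu^9+\nu^{25}+\cdots)}{1+2\nu^4+2\nu^{16}+\cdots}.$$
The first expression is at least $16\nu$, and the second is at most $2\nu$. Hence
$$\frac{16}{\kappa^2}-16\le\frac1\nu\le2+\frac4{e^{u/2}-1}.\tag{22}$$

Next we relate $u$ to $t$. We have $\frac{d\beta}{du}=\sin\beta$ and $(1+a)(1-b)=\sin\alpha\sin\beta/\kappa'$. So
$$\frac{dt}{du}=N\sin\alpha\left(\frac{\sin\beta}{\sin\alpha}\right)^{3/2}\sqrt{\kappa'}\,K.$$
Since $|\frac d{du}\log\sin\beta|=|\cos\beta|\le1$, the ratio $\sin\beta/\sin\alpha$ lies in $[e^{-u},e^u]$. Since $\frac{\pi}{2K}$ is the arithmetic-geometric mean of $1$ and $\kappa'$, it lies in $[\sqrt{\kappa'},1]$. Therefore
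$$\frac S8e^{-2u}\le\frac{dt}{du}\le\frac S8e^{3u/2}.$$
Integrating from $u=0$ gives
$$\frac S{16}\kappa^2\le t\le\frac S{12}\big(e^{3u/2}-1\big).\tag{23}$$

The left inequalities in (22) and (23) give $1/\nu\ge S/t-16$. For the upper bound, put $z=12t/S$. The right inequality in (23) and concavity give
$$\frac1{e^{u/2}-1}\le\frac1{(1+z)^{1/3}-1}=\frac{1+(1+z)^{1/3}+(1+z)^{2/3}}z\le\frac3z+1.$$
By (22), $1/\nu\le6+12/z=6+S/t$.

Finally, letting $u\to\infty$ in (23) shows that $\ell_N\ge S/16$. For $t>\ell_N$ we have $G'(t)=0$ and $S/t-16<0$, so both inequalities hold there as well. ∎

## B Growth factors of non-oscillatory equations

This appendix proves Lemma 3. Since $V-\frac{N^2}4$ is integrable, the equation $v''=Vv$ has, at each end of $\mathbb R$, solutions asymptotic to $e^{\pm Ny/2}$ whose derivatives are asymptotic to $\pm\frac N2e^{\pm Ny/2}$ [13, Chapter 6]. The decaying solution at each end is unique.

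**Part (a).** The solution $v$ and its derivative are positive near $-\infty$. Because $V>0$, they remain positive on all of $\mathbb R$. The Wronskian $\check vv'-\check v'v$ is constant. Its value at $0$ is $2v(0)v'(0)>0$, and its limit at $+\infty$ is $ND(V)$.

It follows that $m=v'/v$ is positive, tends to $\frac N2$ at $\pm\infty$, and satisfies
$$m'+m^2=V,\qquad\log D(V)=\lim_{Y\to\infty}\int_{-Y}^Y\left(m-\frac N2\right)dy.\tag{24}$$

Now let $V_1<V_2$, with corresponding solutions $v_1$ and $v_2$. The function $v_1v_2'-v_1'v_2$ tends to $0$ at $-\infty$ and has derivative $(V_2-V_1)v_1v_2>0$. So $m_2>m_1$ everywhere, and (24) gives $D(V_2)>D(V_1)$.

**Part (b).** Using (24) and completing the square,
$$2m+\left(\frac mg\right)'=\frac Vg+g-\frac{g'}g+\frac{g'^2}{4g^3}-\frac1g\left(m-g+\frac{g'}{2g}\right)^2.$$
We drop the last term, subtract $N$ from both sides, and integrate. The terms $(m/g)'$ and $g'/g$ integrate to $0$. With $\phi=g^{-1/2}$, integration by parts gives
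$$\int_{\mathbb R}\frac{g'^2}{4g^3}\,dy=\int_{\mathbb R}\phi'^2\,dy=-\int_{\mathbb R}\frac{\phi''/\phi}{g}\,dy.$$
Therefore
$$2\log D(V)\le\int_{\mathbb R}(2g-N)\,dy+\int_{\mathbb R}\frac{V-g^2-\phi''/\phi}g\,dy.$$

**Part (c).** Put $\rho=m-\phi'/\phi$, which tends to $\frac N2$ at $\pm\infty$. The function $\phi v\rho=\phi v'-\phi'v$ is positive near $-\infty$, and its derivative is $(V-\phi''/\phi)\phi v\ge0$. Hence $\rho>0$ on $\mathbb R$. Taking the logarithmic derivative of $\phi v\rho$ and adding $\rho$ to both sides gives
$$2m+\frac{\rho'}\rho=\rho+\frac{V-\phi''/\phi}\rho\ge\rho+\frac{g^2}\rho\ge2g.$$
We subtract $N$ and integrate. The term $\rho'/\rho$ integrates to $0$, and (24) gives the claim. ∎
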